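\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\IMG}{\operatorname{IMG}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Le}{\mathsf{L}}
\newcommand{\Ri}{\mathsf{R}}

\begin{document}
\title{On the Growth of $\IMG(z^2+i)$: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bux and P\'erez showed that the iterated monodromy group of $z^2+i$ has
subexponential growth. We derive their theorem from one inequality, which
holds for all words in the three standard generators. The argument also
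shows that the ball of radius $n$ has at most
$\exp(O(n\log\log n/\log n))$ elements.
\end{abstract}

\noindent
Under iteration of a quadratic polynomial $f$, the preimages of a generic
point form a binary tree. Loops that avoid the critical orbit act on this
tree, and the resulting group is Nekrashevych's \emph{iterated monodromy
group} $\IMG(f)$ \cite{Nek}. The study of its growth was prompted by the
following conjecture, recorded in \cite{BP}.

\begin{conj}[Nekrashevych]
If the critical point of $f$ is strictly preperiodic, then $\IMG(f)$ has
intermediate growth.
\end{conj}

In this generality the conjecture fails, because of renormalizable examples
\cite{DKRWZ}. Its first non-trivial positive instance is due to Bux and
P\'erez \cite{BP}, who proved that $\I:=\IMG(z^2+i)$ has subexponential
growth. This note gives a shorter proof of their theorem, with an explicit
bound (Theorem~\ref{Main}).

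The proof in \cite{BP} passes to sixteen generators, classifies the patterns
in minimal words that get shorter within three splittings, and argues by
contradiction with an assumed growth rate. We work with three generators and
arbitrary words, and no patterns have to be classified. The only relations we
need say that the generators are involutions. To each word we attach a
\emph{defect}, which measures how far each pair of letters is from
alternating. We show that splitting a word lowers a suitable length by the
defect, up to a constant. By the pigeonhole principle, repeated splitting
soon reaches a level where the total defect is small, and words of small
defect are few.

Several ingredients are borrowed. Length reduction under splitting is
Grigorchuk's method \cite{Gri83,Gri84}, and weights on the generators were
used by Bartholdi \cite{Bar}. From \cite{BP} we take the decomposition of a
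word at the swaps, and the principle that words with little reduction are
rare enough to be counted by a binomial coefficient. General forms of this
principle were given by Bartholdi and Pochon \cite{BaPo}, Dougherty et al.\
\cite{DKRWZ}, and Francoeur \cite{Fra}. Bounds of the same shape as ours are
known for some non-torsion groups of Grigorchuk type; see Erschler \cite{Ers}
and Samarakoon \cite{Sam}. What we add is the defect and the inequalities of
Lemma~\ref{Key}. The only result we quote without proof is the standard
description of the generators of $\I$.

\section{The Iterated Monodromy Group}

Let $T$ be the rooted tree whose vertices are the finite strings in $\Le$ and
$\Ri$. For automorphisms $g,h$ of $T$, the pair $(g,h)$ is the automorphism
acting as $g$ on the left subtree and as $h$ on the right subtree. The
\emph{swap} $\sigma$ is the involution exchanging the two subtrees. Pairs
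multiply coordinatewise, and $\sigma(g,h)\sigma=(h,g)$.

The critical orbit of $z^2+i$ consists of the points $i$, $-1+i$, and $-i$.
The group $\I$ is the image of the fundamental group of their complement in
$\mathbb{C}$, acting on the tree of preimages of a base point by lifting
loops. By \cite{BGN}, this tree can be identified with $T$ so that
\[
  \I=\langle\sigma,\alpha,\beta\rangle,\qquad
  \alpha=(\sigma,\beta),\qquad \beta=(\alpha,1).
\]
This is also the starting point of \cite{BP}. Since $\alpha^2=(1,\beta^2)$
and $\beta^2=(\alpha^2,1)$, induction shows that $\alpha^2$ and $\beta^2$ fix
every level of $T$. Hence
\[
  \sigma^2=\alpha^2=\beta^2=1 .
\]

A \emph{word} is any finite string in $\sigma,\alpha,\beta$; it need not be
reduced. We write $|w|$ for the number of letters of $w$, and $|w|_s$ for the
number of occurrences of the letter $s$. The \emph{growth function} $\gr(n)$
counts the elements of $\I$ represented by words with $|w|\le n$.
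\emph{Subexponential growth} means that $\gr(n)^{1/n}\to1$. This property is
unaffected by a change of finite generating set or by positive weights on the
generators.

\section{Splitting Words}

Cut a word $w$ at its letters $\sigma$:
\begin{equation}\label{Cut}
  w=x_0\,\sigma\,x_1\,\sigma\cdots\sigma\,x_m ,
\end{equation}
where the $x_i$ are possibly empty words in $\alpha$ and $\beta$. Let
$\bar x_i$ be the result of the substitution $\alpha\mapsto\sigma$,
$\beta\mapsto\alpha$ in $x_i$, and let $e_i\in\{0,1\}$ be the parity of
$|x_i|_\alpha$. Since $\beta^2=1$, we have $x_i=(\bar x_i,\beta^{e_i})$ in
$\I$. Define the two \emph{children} of $w$ to be the words
\begin{equation}\label{Children}
  w_\Le:=\bar x_0\,\beta^{e_1}\,\bar x_2\,\beta^{e_3}\cdots,
  \qquad
  w_\Ri:=\beta^{e_0}\,\bar x_1\,\beta^{e_2}\,\bar x_3\cdots,
\end{equation}
each with $m+1$ factors and with no cancellation performed. Then, in $\I$,
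\begin{equation}\label{Split}
  w=x_0\,(\sigma x_1\sigma)\,x_2\,(\sigma x_3\sigma)\cdots\sigma^m
   =(w_\Le,w_\Ri)\,\sigma^m .
\end{equation}
Taking children repeatedly, we get a word $w_v$ for every vertex $v$ of $T$.
The $2^j$ words with $|v|=j$ form \emph{generation $j$} of $w$. Induction on
$j$, using \eqref{Split}, gives the following.

\begin{observation}\label{Recover}
The group element represented by $w$ is determined by the ordered list of
words in generation $j$, together with the parities of the $2^j-1$ numbers
$|w_v|_\sigma$ with $|v|<j$.
\end{observation}

\section{Group Growth via Defects}

\begin{Def}
Let $s$ and $t$ be different letters. Erase all occurrences of the third
letter from $w$, and let $d_{st}(w)=d_{ts}(w)$ be the number of pairs of
equal neighbors in what remains. The \emph{defect} of $w$ is
\[
  d(w):=d_{\sigma\alpha}(w)+d_{\sigma\beta}(w)+d_{\alpha\beta}(w).
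\]
\end{Def}

\begin{example}
The word $\sigma\alpha\beta\alpha\sigma$ has $d_{\sigma\alpha}=1$ and
$d_{\sigma\beta}=d_{\alpha\beta}=0$. The word $(\sigma\alpha\beta)^{2n}$ has
defect $0$. Its children are $(\beta\sigma\alpha)^n$ and
$(\sigma\alpha\beta)^n$, so splitting does not shorten it.
\end{example}

\begin{lemma}\label{Few}
Let $r,N,k$ be positive integers. There are at most
$(9N+9)^r\,(e^3k)^{N/k}$ lists of $r$ words with total length at most $N$ and
total defect at most $N/k$.
\end{lemma}

\begin{proof}
Call a letter of a word, from the third one on, \emph{irregular} if it and
its two predecessors are not all different. Such a triple either has the form
$sts$ with $t\ne s$, or contains $ss$. Each occurrence of $sts$ contributes
$1$ to the defect, upon erasing $t$. Each occurrence of $ss$ contributes $2$,
and lies in at most two triples. Hence a word $w$ has at most $d(w)$
irregular letters.

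From the third letter on, a letter that is not irregular is determined by its
two predecessors. So a list is determined by the length and the first two
letters of each word, together with the positions and values of the irregular
letters. For the former there are at most $(9N+9)^r$ choices. For the latter
there are at most
\[
  \sum_{i\le N/k}\binom Ni3^i
  \le k^{N/k}\sum_{i=0}^N\binom Ni\Bigl(\frac3k\Bigr)^i
  =k^{N/k}\Bigl(1+\frac3k\Bigr)^N\le(e^3k)^{N/k}. \qedhere
\]
\end{proof}

\begin{prop}\label{Tool}
Suppose there are a function $\Phi$ on words and a positive integer $C$ such
that every word $w$ satisfies $|w|\le\Phi(w)\le C|w|$ and
\begin{equation}\label{Drop}
  \Phi(w_\Le)+\Phi(w_\Ri)\le\Phi(w)-d(w)+C .
\end{equation}
Then $\log\gr(n)=O(n\log\log n/\log n)$.
\end{prop}

\begin{proof}
Let $n\ge4$. Put $N:=2Cn$ and $k:=\lfloor\log_4n\rfloor$, so that
$2^k\le\sqrt n$. Given a word $w$ with $|w|\le n$, let $\Phi_j$ and $D_j$ be
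the sums of $\Phi$ and of $d$ over generation $j$ of $w$. By \eqref{Drop},
$\Phi_{j+1}+D_j\le\Phi_j+2^jC$. Adding these inequalities gives
\[
  \Phi_j+D_0+\dots+D_{j-1}\le Cn+2^jC\le N\qquad\text{for }0\le j\le k .
\]
Thus each of these generations has total length at most $N$. Taking $j=k$, we
also see that some generation $j<k$ has total defect at most $N/k$.

By Observation~\ref{Recover}, the element represented by $w$ is determined by
this $j$, by fewer than $\sqrt n$ parities, and by a list of $2^j\le\sqrt n$
words to which Lemma~\ref{Few} applies. Therefore
\[
  \gr(n)\le k\cdot2^{\sqrt n}\cdot(9N+9)^{\sqrt n}\cdot(e^3k)^{N/k}.
\]
The logarithm of the right-hand side is
$2Cn(3+\log k)/k+O(\sqrt n\log n)$, and the claim follows.
\end{proof}

\section{Growth in \boldmath$\I$}

It remains to find $\Phi$. Suppose for a moment that $\sigma$ and $\alpha$
alternate in $w$. Then, apart from the ends, every $e_i$ equals $1$. So
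\eqref{Children} deals the pieces $x_i$ alternately onto two piles and
renames the letters cyclically:
\[
  \alpha\mapsto\sigma,\qquad\beta\mapsto\alpha,\qquad\sigma\mapsto\beta .
\]
Thus $\sigma$ and $\beta$ alternate in the children. If they alternate in $w$
as well, then $\beta$ and $\alpha$ alternate in the children. On the other
hand, each failure of $\sigma$ and $\alpha$ to alternate will cost length,
provided we use the weights
\[
  \ell(w):=|w|_\sigma+2|w|_\alpha+2|w|_\beta .
\]
Lemma~\ref{Key} makes these three statements quantitative. We first express
$d_{st}$ in terms of pieces.

\begin{observation}\label{Pieces}
Cut a word at its letters $s$, and let $h_0,\dots,h_p$ be the numbers of
letters $t$ in the successive pieces. Erasing the third letter leaves
$t^{h_0}s\,t^{h_1}s\cdots s\,t^{h_p}$. Hence piece $i$ contributes $|h_i-1|$
to $d_{st}$, except that a first or last piece with $h_i=0$ contributes $0$.
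\end{observation}

\begin{lemma}\label{Key}
Every word $w$ satisfies
\begin{align}
  \ell(w_\Le)+\ell(w_\Ri)
    &\le\ell(w)-d_{\sigma\alpha}(w)+1,\label{One}\\
  d_{\sigma\beta}(w_\Le)+d_{\sigma\beta}(w_\Ri)
    &\le2d_{\sigma\alpha}(w)+4,\label{Two}\\
  d_{\alpha\beta}(w_\Le)+d_{\alpha\beta}(w_\Ri)
    &\le d_{\sigma\alpha}(w)+d_{\sigma\beta}(w)+4.\label{Three}
\end{align}
\end{lemma}

\begin{proof}
In the notation of \eqref{Cut}, put $a_i:=|x_i|_\alpha$ and
$b_i:=|x_i|_\beta$, and let
\[
  A:=\sum_{i=0}^m|a_i-1|,\qquad B:=\sum_{i=0}^m|b_i-1| .
\]
By Observation~\ref{Pieces},
\[
  d_{\sigma\alpha}(w)\le A\le d_{\sigma\alpha}(w)+2
  \qquad\text{and}\qquad
  B\le d_{\sigma\beta}(w)+2 .
\]

The word $\bar x_i$ consists of $a_i$ letters $\sigma$ and $b_i$ letters
$\alpha$. So the children have total weight $\sum(a_i+2b_i+2e_i)$, while
$\ell(w)=m+\sum(2a_i+2b_i)$. It follows that
\[
  \ell(w)+1-\ell(w_\Le)-\ell(w_\Ri)=\sum_{i=0}^m(a_i+1-2e_i)\ge A ,
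\]
because the $i$th term is $a_i-1$ for odd $a_i$ and $a_i+1$ for even $a_i$.
This proves \eqref{One}.

Now replace every exponent $e_i$ in \eqref{Children} by $1$, and call the
resulting words
\[
  u=\bar x_0\,\beta\,\bar x_2\,\beta\cdots,\qquad
  u'=\beta\,\bar x_1\,\beta\,\bar x_3\cdots .
\]
Cutting $u$ and $u'$ at their letters $\beta$ yields the pieces
$\bar x_0,\dots,\bar x_m$, once each. Any further piece is empty and lies at
an end. By Observation~\ref{Pieces},
\[
  d_{\sigma\beta}(u)+d_{\sigma\beta}(u')\le A,\qquad
  d_{\alpha\beta}(u)+d_{\alpha\beta}(u')\le B .
\]
We get the children from $u$ and $u'$ by deleting one letter for each even
$a_i$, hence at most $A$ letters in all. Deleting a letter creates at most
one new pair of neighbors, so it raises each $d_{st}$ by at most $1$.
Therefore the left-hand sides of \eqref{Two} and \eqref{Three} are at most
$2A$ and $A+B$, respectively, and both inequalities follow.
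\end{proof}

\begin{theorem}\label{Main}
The group $\I=\IMG(z^2+i)$ has subexponential growth. More precisely, there
is a constant $K$ such that, for all large $n$,
\[
  \gr(n)\le\exp\Bigl(K\,\frac{n\log\log n}{\log n}\Bigr).
\]
\end{theorem}

\begin{proof}
Put $\Phi:=6\ell+2d_{\sigma\beta}+d_{\alpha\beta}$, so that
$|w|\le\Phi(w)\le15|w|$. Add six times \eqref{One}, twice \eqref{Two}, and
\eqref{Three}:
\[
  \Phi(w_\Le)+\Phi(w_\Ri)
  \le6\ell(w)-d_{\sigma\alpha}(w)+d_{\sigma\beta}(w)+18
  =\Phi(w)-d(w)+18 .
\]
So Proposition~\ref{Tool} applies with $C=18$.
\end{proof}

\end{document}
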